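\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}

\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Shortest Pants Decompositions:\\ NP-Hardness, and Near-Linear Time for Bounded Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A \emph{pants decomposition} of a surface is a set of disjoint simple
  cycles that cuts it into spheres with three holes.  We determine the
  complexity of computing a shortest pants decomposition of an orientable,
  edge-weighted combinatorial surface.  The problem is NP-hard, even with
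  unit weights and without boundary.  On the other hand, for a surface of
  size~$n$ and genus~$g$ with $b$ boundary components, it can be solved in
  $(g+b)^{O((g+b)^2)}\,n\log n$ time.

  The algorithm extends to other families of disjoint curves that are
  invariant under homeomorphisms; for example, it computes a shortest
  \emph{canonical system of loops}.  It builds on the method used by Colin
  de Verdi\`ere for multicuts [Algorithmica, 2017], in which one bounds the
  number of crossings between an optimal solution and a shortest path.  The
  new ingredient is an exchange argument that preserves the topological
  type of the solution.
\end{abstract}

\section{Introduction}\label{S:intro}

Cutting a surface into elementary pieces is a basic operation in topology
and in geometry processing, and one usually wants the cut to be short.  For
some kinds of decompositions, the resulting optimization problem is well
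understood: A shortest system of loops can be found greedily~\cite{ew},
while finding a shortest cut graph is NP-hard~\cite{eh}.  For pants
decompositions, the standard building blocks of hyperbolic geometry, the
complexity has remained open for about twenty years (see the
survey~\cite{handbook}).  There are two natural questions:
\begin{enumerate}
\item Can a shortest pants decomposition be computed in polynomial time?
\item If not, does the difficulty come only from the topology of the
  surface?  In other words, is the problem fixed-parameter tractable in the
  genus and the number of boundary components?
\end{enumerate}

To be precise, let $S$ be a compact, connected, orientable surface of
genus~$g$ with $b$ boundary components.  Let $G$ be a graph with $n$ edges,
with non-negative weights, cellularly embedded on~$S$.  The
\emphdef{length} of a curve is the total weight of the edges of~$G$ that it
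crosses, counted with multiplicity.  (Equivalently, curves are walks in the
dual graph, which may overlap but may not cross.)  A \emphdef{pair of
  pants} is a sphere with three holes.  If $2g+b\ge3$, a \emphdef{pants
  decomposition} is a set of disjoint simple cycles cutting~$S$ into pairs
of pants; it has $3g-3+b$ cycles.  If $b=0$ and $g\ge1$, a
\emphdef{canonical system of loops} is a set of $2g$ simple loops, disjoint
except at their common basepoint, that cuts~$S$ into a disk whose boundary
reads $a_1b_1a_1^{-1}b_1^{-1}\cdots a_gb_ga_g^{-1}b_g^{-1}$.  In both cases,
the goal is to minimize the total length.  We answer both questions above.

\begin{theorem}\label{T:main}
  A shortest pants decomposition can be computed in
  $(g+b)^{O((g+b)^2)}\,n\log n$ time.  A shortest canonical system of loops
  with a given basepoint can be computed in $(g+1)^{O(g^2)}\,n\log n$ time.
\end{theorem}

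\begin{theorem}\label{T:hard}
  Deciding whether there is a pants decomposition of length at most a given
  number is NP-hard, even if $S$ has no boundary and all weights equal one.
\end{theorem}

Theorem~\ref{T:main} is a special case of Theorem~\ref{T:general}, which
finds a shortest member of a family of curve systems that is closed under
homeomorphisms.  To our knowledge, no $f(g,b)\,n^{O(1)}$-time algorithm was
known for either problem of Theorem~\ref{T:main}.  Our hardness proof uses
unbounded genus.  We do not settle whether pants decompositions of a sphere
with many holes, or canonical systems of loops, are NP-hard to optimize.

\subsection*{Comparison with Former Work}

For \textbf{pants decompositions}, Colin de Verdi\`ere and
Lazarus~\cite{cl07} compute a shortest decomposition \emph{homotopic to a
  given one}; their algorithm runs in polynomial time~\cite{ce}.  There are
in general infinitely many homotopy classes, so this does not give a
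shortest decomposition, even on a fixed surface.  Colin de Verdi\`ere,
Hubard, and de Mesmay~\cite{chm} construct decompositions whose length is
bounded in terms of $g$ and~$n$.  For the plane with punctures, Poon and
Thite~\cite{pt} and Eppstein~\cite{epp} give approximation algorithms and
solve special cases.

\smallskip

The situation is similar for \textbf{canonical systems of loops}.  Some
canonical system can be computed in $O(gn)$ time~\cite{lpvv} and then
shortened within its homotopy class~\cite{cl05}.  The greedy algorithm of
Erickson and Whittlesey~\cite{ew} finds a shortest system of loops, but has
no control over the order of the loops around the basepoint.

\smallskip

Several \textbf{exact algorithms on a fixed surface} rest on a bound on the
number of crossings between the optimum and a shortest path.  Chambers et
al.~\cite{ccelw} use such a bound for splitting cycles.  Colin de
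Verdi\`ere~\cite{multicut} extends the method from one cycle to a whole
embedded graph, and thereby solves the minimum multicut problem; his paper
is our starting point.  Erickson and Nayyeri~\cite{en} compute shortest
non-crossing walks with endpoints on $h$ faces of a planar graph, with a
$2^{O(h^2)}$ dependence on~$h$.  They show that an optimal solution has no
\emph{spiral}, and deduce an exponential crossing bound.  In positive genus
this is not enough, because two curves can cross arbitrarily often without
forming a spiral~\cite{sss}.

\subsection*{Overview and Discussion of Proof Techniques}

The plan of the algorithm is that of~\cite{multicut}.  We first observe that
the curves can be optimized independently once their homotopy classes are
known (Section~\ref{S:cross}).  We cut the surface into a disk along
shortest paths (Section~\ref{S:planar}) and prove that some optimal solution
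crosses these paths a bounded number of times (Section~\ref{S:struct}).  We
then list all crossing patterns (Section~\ref{S:enum}) and optimize each of
them (Section~\ref{S:final}).  The hardness proof is in
Section~\ref{S:hard}.

The difficulty lies in the crossing bound.  In~\cite{multicut}, three
parallel pieces of the solution are enough for an exchange, because the new
graph only has to separate the same terminals.  That exchange may create
vertices and split faces, and so destroys a pants decomposition.  All our
exchanges are instead induced by homeomorphisms of the surface.

Spirals are undone by a Dehn twist, following the idea of Erickson and
Nayyeri~\cite{en}.  If there are very many crossings but no spiral, we find
a wide ribbon of parallel strands that crosses the shortest path at eleven
disjoint places.  Reconnecting strands at the narrowest of these places is
cheap compared with following the ribbon.  We group the curves leaving that
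place into bands of parallel pieces, as is customary for normal
curves~\cite{aht}, and locate a large jump in the sequence of band sizes.
Finally, we redraw everything inside the subsurface formed by the large
bands, using an untangling theorem of Matou\v{s}ek, Sedgwick, Tancer, and
Wagner~\cite{mstw}.

\section{Preliminaries}\label{S:prelim}

We refer to Farb and Margalit~\cite{fm} for the topology of surfaces.  All
surfaces are compact and orientable.  A \emphdef{cycle} is a closed curve in
the interior of the surface.  An \emphdef{arc} is a path that meets the
boundary exactly at its two endpoints.  Homotopies of arcs fix the
endpoints.  \emph{All homeomorphisms and isotopies fix the boundary
  pointwise.}

A \emphdef{system} is a finite set of pairwise disjoint simple arcs and
cycles, in which the cycles are non-contractible and pairwise non-homotopic
(as unoriented curves).  A \emphdef{drawing} of a system is obtained by
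replacing each curve with a homotopic one; the new curves may have finitely
many transverse crossings and self-crossings.  We use the following
classical facts.
\begin{enumerate}
\item[(F1)] A non-simple curve in general position that is homotopic to a
  simple one has a subpath bounding an embedded disk (a \emph{monogon}), or
  two subpaths with disjoint parameter intervals that together bound an
  embedded disk (a \emph{bigon})~\cite{hs}.  Two simple curves that cross,
  but are homotopic to disjoint curves, form a
  bigon~\cite[Section~1.2]{fm}.
\item[(F2)] If a drawing of a system~$\Gamma$ has no crossing, then an
  ambient isotopy takes~$\Gamma$ to it~\cite{epstein,fm}.
\item[(F3)] Let $Z$ be a subsurface of~$S$ whose boundary cycles are
  non-contractible.  The cycles of a system that are homotopic into~$Z$ can
  be moved into~$Z$ by one isotopy.  Two simple cycles of~$Z$ that are
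  isotopic in~$S$, but not to a boundary cycle of~$Z$, are isotopic
  in~$Z$~\cite[Sections 1.2 and~3.6]{fm}.
\end{enumerate}
We also need the following result.
\begin{theorem}[Matou\v{s}ek et al.~\cite{mstw}]\label{T:mstw}
  Let $A$ and~$A'$ each be a set of pairwise disjoint simple arcs and cycles
  on a surface.  There is a homeomorphism~$\varphi$, fixing the boundary
  pointwise, such that $A$ and~$\varphi(A')$ cross $O((|A|+|A'|)^4)$ times.
  The implied constant is absolute.
\end{theorem}

\section{The Cross-Metric Setting}\label{S:cross}

We use the usual conventions for cross-metric surfaces~\cite{ce}.  The
boundary of~$S$ is part of~$G$.  Curves avoid the vertices of~$G$, cross its
edges transversely, and cross each other only inside its faces.  The length
of a curve or set of curves~$\gamma$ is written~$|\gamma|$.  Curves are
stored through their overlay with~$G$, and weights are added and compared in
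constant time.  The next proposition is essentially known; see~\cite{cl07}.

\begin{proposition}\label{P:uncross}
  Let $\Gamma'$ be a drawing of a system~$\Gamma$.  Some system isotopic
  to~$\Gamma$ has length at most~$|\Gamma'|$.  If $\Gamma'$ has $x$
  crossings and its overlay with~$G$ has size~$n'$, such a system can be
  computed in $(x+2)^{O(1)}n'$ time.
\end{proposition}
\begin{proof}
  While there is a crossing, (F1) provides a monogon or a bigon.  We delete
  the monogon, or swap the two sides of the bigon and separate the curves
  at its two corners.  This preserves the homotopy classes, does not
  increase the total length, and removes at least one crossing.  When no
  crossing is left, (F2) applies.  At each step there are polynomially many
  candidates in~$x$, and we can test in $O(n')$ time whether a candidate is
  simple and bounds a disk.
\end{proof}

Assume that $b\ge1$.  Fix an integer~$k$ and a set~$X$ of at most $2k$
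points of~$\partial S$.  A family~$\PP$ of systems is \emphdef{invariant} if
each member has at most $k$ curves and has $X$ as its set of endpoints, and
if $\PP$ is closed under homeomorphisms of~$S$.  It is \emphdef{testable} if
membership can be decided in polynomial time from the overlay of a system
with a set of arcs that cuts~$S$ into a disk.  Throughout, we let
\[d=g+b+k.\]

\begin{theorem}\label{T:general}
  A shortest member of a non-empty, invariant, testable family can be
  computed in $d^{O(d^2)}\,n\log n$ time.
\end{theorem}
Sections \ref{S:planar} to~\ref{S:final} prove this theorem for a given
family~$\PP$.

\section{Planarization}\label{S:planar}

We cut the surface along a \emph{greedy system of
  arcs}~\cite[Section~5.1]{ccelw}; see
also~\cite[Proposition~4.1]{multicut}.

\begin{proposition}[\cite{ccelw}]\label{P:arcs}
  In $O(n\log n+(g+b)n)$ time, one can compute a set~$K$ of $O(g+b)$
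  disjoint simple arcs that cuts~$S$ into a disk, such that each arc is the
  concatenation of at most two shortest paths.  The common endpoint of these
  two paths may lie on an edge of~$G$.
\end{proposition}

We call these shortest paths the \emphdef{legs} of~$K$, and denote the disk
by~$D$.  We may assume that $K$ avoids~$X$.  If $x$ and~$y$ are points of a
leg~$e$ that are not on~$G$, then
\begin{equation}\label{E:leg}
  \text{every path from $x$ to~$y$ has length at least $|e[x,y]|$,}
\end{equation}
where $e[x,y]$ is the subpath of~$e$ between them.

\section{Structural Properties of a Shortest System}\label{S:struct}

The \emphdef{cost} of a set of curves in general position with respect to
$G\cup K$ is the pair formed by its length and its number of crossings
with~$K$.  Costs are added as vectors and compared lexicographically.  Let
$\Gamma_0$ be a member of~$\PP$ of minimum cost.  It exists because only
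finitely many lengths lie below any given bound.  Since $\PP$ is invariant,
\emph{no homeomorphism decreases the cost of~$\Gamma_0$}.  This is the only
optimality property that we use.

\subsection{Bands and Spirals}

Let $J$ be a subpath of the interior of a leg~$e$ that meets~$\Gamma_0$ and
has its endpoints outside $G\cup\Gamma_0$.  The \emphdef{box} of~$J$ is a
thin closed disk around~$J$.  We identify it with a round disk in which $J$
is the horizontal diameter, no other part of~$K$ appears, and $G$
and~$\Gamma_0$ appear as vertical chords.  Its boundary has a \emph{top} side
and a \emph{bottom} side.  A straight chord whose ends lie vertically above
or below $x,y\in J$ has length $|e[x,y]|$ and crosses~$K$ at most once.

Let $S_J$ be $S$ minus the interior of the box.  A \emphdef{piece} is an arc
of $\Gamma_0\cap S_J$ with at least one endpoint on the box.  It is
\emphdef{returning} if both its endpoints are on the box; at most $2k$ pieces
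are not.  The endpoints of the pieces divide the boundary of the box into
\emphdef{gaps}.  Two gaps contain an endpoint of~$J$, and the others are
called \emphdef{inner}.  Cutting~$S_J$ along the pieces yields
\emphdef{regions}.  A \emphdef{strip} is a region that is a disk bounded by
two returning pieces and two inner gaps.  A region that is a disk disjoint
from~$\partial S$, such as a strip, contains no curve of~$\Gamma_0$.

Declare two returning pieces adjacent if they bound a common strip.  The
components of this adjacency graph are paths: A cycle would yield a boundary
component of~$S_J$ made of inner gaps only.  A \emphdef{band} is the union of
the pieces and strips of one component, and its \emphdef{size} is its number
of pieces.  Thus the bands are disjoint rectangles, possibly reduced to a
single piece.  Each of the two ends of a band is attached to the top or to
the bottom of the box.  Let $\beta=24d$.

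\begin{lemma}\label{L:bands}
  No region is a disk bounded by one piece and one inner gap.  At most
  $\beta$ gaps are not incident to a strip, and there are at most $\beta$
  bands.
\end{lemma}
\begin{proof}
  Suppose that a piece~$\alpha$ and an inner gap, say on the top, bound a
  disk.  Replace $\alpha$ and the two vertical chords adjacent to it with the
  straight chord that joins their bottom ends.  This is achieved by an
  isotopy.  By~\eqref{E:leg} the length does not increase, and at least two
  crossings with~$K$ disappear, a contradiction.

  Let $a(R)\ge1$ be the number of sides of pieces on the boundary of a
  region~$R$.  Cutting along an arc increases the Euler
  characteristic~$\chi$ by one, so
  \[\sum_R\bigl(a(R)-2\chi(R)\bigr)=-2\chi(S_J)=4g+2b-2.\]
  Strips contribute zero.  Any other disk with $a(R)\le2$ is incident to a
  non-inner gap or to a non-returning piece.  So there are at most $4k+2$
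  such disks, and each contributes at least~$-1$.  Every remaining region
  contributes at least $a(R)/3$.  Hence the sum of~$a(R)$ over the regions
  that are not strips is at most
  \[3(4g+2b+4k)+2(4k+2)\le\beta.\]
  Both bounds follow, since $R$ is incident to at most $a(R)$ gaps, and the
  two outer sides of a band do not bound strips.
\end{proof}

We say that $J$ carries a \emphdef{spiral} if the following holds, possibly
after exchanging top and bottom.  The path~$J$ meets~$\Gamma_0$ in exactly
$2s$ points $x_1,\dots,x_{2s}$, in this order, with $s\ge1$.  For each
$i\le s$, a piece~$\alpha_i$ goes from the top of the box, above~$x_i$, to the
bottom, below~$x_{i+s}$.  For each $i<s$, the top gap between $\alpha_i$
and~$\alpha_{i+1}$ is incident to a strip.

\begin{lemma}\label{L:spiral}
  No subpath of a leg carries a spiral.
\end{lemma}
\begin{proof}
  Otherwise, let $Y$ be the union of the box and a thin neighborhood of the
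  rectangle formed by $\alpha_1,\dots,\alpha_s$ and the strips between them.
  Since $S$ is orientable, $Y$ is an annulus.  The set $\Gamma_0\cap Y$
  consists of $s$ disjoint arcs, each joining the two boundary components
  of~$Y$.  The $i$th one starts below~$x_i$, crosses the box,
  follows~$\alpha_i$, crosses the box again, and ends above~$x_{i+s}$.

  Replace each of these arcs with the straight chord that has the same
  endpoints.  The new arcs are disjoint.  The old and the new arcs both
  cut~$Y$ into $s$ disks, with the same pattern along~$\partial Y$.  So a
  homeomorphism of~$Y$ takes the former to the latter, and it extends to~$S$
  by the identity.  The $i$th new arc has length
  $|e[x_i,x_{i+s}]|\le|\alpha_i|$, and it crosses~$K$ once instead of at least
  twice.  The cost has decreased, a contradiction.
\end{proof}

\subsection{Untangling}

A \emph{disk with $r$ handles} is an orientable surface obtained by attaching
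$r$ disjoint rectangles, each by two opposite sides, to the boundary of a
disk.  The \emph{co-core} of a handle is an arc that crosses it halfway
between these two sides.  We need a version of Theorem~\ref{T:mstw} that is
linear in the number of arcs.

\begin{lemma}\label{L:untangle}
  There is an integer $q=O(\beta^4)$, with $q\ge2$, such that the following
  holds.  Let $Y$ be a disk with $r$ handles, where $1\le r\le\beta$.  Let
  $\Delta$ be a system on~$Y$ with at most $\beta$ cycles and at most $B$
  arcs, where $B\ge1$, whose endpoints avoid the handles.  Then the image
  of~$\Delta$ under some homeomorphism of~$Y$ crosses the co-cores at most
  $qB$ times in total.
\end{lemma}
\begin{proof}
  An arc is \emph{trivial} if it bounds a disk together with a subpath
  of~$\partial Y$.  Two arcs are \emph{parallel} if they bound a disk
  together with two subpaths of~$\partial Y$.  Choose in~$\Delta$ a maximal
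  set of pairwise non-parallel, non-trivial arcs.  By Euler's formula, there
  are at most $3r$ of these \emph{representatives}.  Apply
  Theorem~\ref{T:mstw} to the co-cores on the one hand, and to the
  representatives and the cycles on the other.  After a homeomorphism, the
  latter cross the co-cores $O(\beta^4)$ times in total.

  A simple subpath of~$\partial Y$ meets the co-cores at most $2r$ times.
  Each arc of~$\Delta$ is homotopic to a concatenation of at most two such
  subpaths and at most one representative.  It is therefore homotopic to a
  path with $O(\beta^4)$ crossings.

  Now remove innermost bigons between~$\Delta$ and the co-cores by isotopies,
  as long as possible.  This adds no crossing to any curve.  The co-cores
  cut~$Y$ into a disk, so at the end no arc crosses a co-core and
  immediately crosses it back.  The universal cover of~$Y$ is a tree of
  copies of that disk, so each arc then has the least possible number of
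  crossings in its homotopy class.  This number is $O(\beta^4)$.
\end{proof}

\subsection{Crossing Bound}

Let $m=\beta(2q+1)^\beta+1$, so that $m=d^{O(d)}$.  Our main structural
result is the following.

\begin{lemma}\label{L:crossing}
  $\Gamma_0$ crosses each leg fewer than $6\beta m$ times.
\end{lemma}

The first step is to find a place where reconnecting curves is cheap.

\begin{lemma}\label{L:narrow}
  Assume that $\Gamma_0$ crosses a leg~$e$ at least $6\beta m$ times.  Then
  some subpath~$J$ of~$e$ meets~$\Gamma_0$ exactly $m$ times and has the
  following property, possibly after exchanging top and bottom: Every piece
  with an endpoint on the top of its box has cost at least $3\cdot(|J|,1)$.
\end{lemma}
\begin{proof}
  Let $x_1,\dots,x_N$ be the crossings, in order along~$e$.  We first use the
  box, pieces, and strips of a subpath of~$e$ that contains them all.  A
  \emph{window} consists of $m$ consecutive crossings and a side, top or
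  bottom.  Its \emph{span} is the subpath of~$e$ between its first and last
  crossings.  A window is \emph{regular} if the $m-1$ gaps between its
  crossings, on its side, are all incident to strips.  In that case, the $m$
  pieces leaving the window on that side run in parallel, and arrive at $m$
  consecutive crossings from a common side.  These crossings, together with
  the opposite side, form the \emph{successor} of the window.  Distinct
  regular windows have distinct successors.

  By Lemma~\ref{L:bands}, at most $\beta m$ windows are not regular.  There
  are $2(N-m+1)>10\beta m$ windows in all.  So there is a sequence
  $W_0,\dots,W_{10}$ in which each window is the successor of the previous
  one.  Following~$\Gamma_0$ along this sequence gives $m$ parallel
  \emph{strands}.

  We claim that these eleven windows have pairwise disjoint spans.
  Otherwise, choose $i<j$ such that $W_i$ and~$W_j$ share a crossing, with
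  $j-i$ minimum.  The spans of the windows strictly between them are disjoint
  from each other and from those of $W_i$ and~$W_j$.  The strands define a
  bijection from the crossings of~$W_i$ to those of~$W_j$.  Since $S$ is
  orientable, it has the form $x_h\mapsto x_{h+s}$ if the two windows have
  the same side, and $x_h\mapsto x_{c-h}$ otherwise.
  \begin{itemize}
  \item Suppose that it is $x_h\mapsto x_{c-h}$.  The crossings common to the
    two windows form an interval that is invariant under this reflection.  So
    the reflection fixes a crossing, or the segment of~$e$ between two
    consecutive crossings.  Thus a strand, or a chain of strips, leaves that
    crossing or segment on one side and comes back to it from the same side.
    Now consider the graph whose vertices are the crossings and whose edges
    are the returning pieces, or the graph whose vertices are the segments
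    and whose edges are the strips.  In both, each vertex has at most one
    half-edge on each side, so the components are paths and cycles.  A walk
    without backtracking cannot return through the half-edge by which it
    left.  This is a contradiction.
  \item Suppose that it is the identity.  Then the strands close up into $m$
    distinct cycles of~$\Gamma_0$, which is impossible since $m>k$.
  \item Suppose that it is $x_h\mapsto x_{h+s}$ with $s\ne0$.  By symmetry,
    $0<s<m$.  The last $s$ crossings of~$W_i$ and their images are $2s$
    consecutive crossings.  The $s$ strands that join them, and the chains of
    strips between these strands, meet~$e$ on the way only within the spans
    of the intermediate windows.  Hence a subpath of~$e$ containing exactly
    these $2s$ crossings carries a spiral, contradicting
    Lemma~\ref{L:spiral}.
  \end{itemize}
  This proves the claim.

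  Let $J$ be a shortest one of the eleven spans, extended slightly at both
  ends without changing its length.  In the sequence, it is followed or
  preceded by at least five windows.  So, on one side of the box of~$J$, every
  piece crosses~$e$ in five other spans before it can return to~$J$.  The
  leftmost and the rightmost of these five crossings are separated on~$e$ by
  three entire spans.  By~\eqref{E:leg}, the piece has length at least
  $3|J|$.  It also crosses~$K$ at least five times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:crossing}]
  Assume the contrary, and let $J$ be given by Lemma~\ref{L:narrow}.  From
  now on, pieces and bands refer to the box of~$J$.  Let $u=(|J|,1)$.  Every
  straight chord of the box has cost at most~$u$.

  We first split the bands into large and small ones.  Let
  $w_1\le\dots\le w_p$ be their sizes, where $p\le\beta$, and let
  $B_i=\beta+w_1+\dots+w_{i-1}$.  If we had $w_i<2qB_i$ for every~$i$, the
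  number of pieces would be at most $B_{p+1}\le\beta(2q+1)^\beta<m$.  This is
  impossible, because the pieces have $2m$ endpoints on the box.  So we can
  fix an index~$i$ with $w_i\ge2qB_i$.  Put $B=B_i$, and call the bands
  $i,\dots,p$ \emph{large}.  Each large band has size at least $2qB$, and at
  most $B$ pieces lie outside the large bands.

  Let $H$ be the total cost of the pieces in the large bands.  Each end of a
  band lies on one side of the box, so $m\ge w_i>2B$.  The pieces outside the
  large bands therefore cannot account for all $m$ endpoints on the top.
  Hence some large band has an end on the top, and by Lemma~\ref{L:narrow},
  \begin{equation}\label{E:H}
    H\ge 2qB\cdot3u=6qB\,u>0.
  \end{equation}

  Let $Y$ be the union of the box and of thin neighborhoods of the large
  bands.  This is a disk with at most $\beta$ handles, contained in the
  interior of~$S$.  The set $\Gamma_0\cap Y$ is a system on~$Y$, of cost at
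  least~$H$.  It has at most $k$ cycles.  The endpoints of its arcs are
  endpoints of pieces outside the large bands, so it has at most $B$ arcs.  By
  Lemma~\ref{L:untangle}, a homeomorphism of~$Y$ turns it into a system that
  crosses the co-core of each large band~$j$ some number~$n_j$ of times, with
  $\sum_jn_j\le qB$.

  We draw this new system as follows.  In band~$j$, we draw $n_j$ disjoint
  paths running along a cheapest piece of that band.  In the box, we connect
  the ends of these paths and the endpoints on~$\partial Y$ by straight
  chords.  They are paired as in the disk obtained by cutting~$Y$ along the
  co-cores.  The pairing is non-crossing, and it determines the system up to a
  homeomorphism of~$Y$.  Together with the part of~$\Gamma_0$ outside~$Y$, we
  thus obtain the image of~$\Gamma_0$ under a homeomorphism of~$S$.

  Since $n_j\le qB\le w_j/2$, the paths in the bands cost at most $H/2$ in
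  total.  There are at most $qB+B\le2qB$ chords, and by~\eqref{E:H} they cost
  at most $2qB\,u\le H/3$.  The cost inside~$Y$ has dropped from at least~$H$
  to at most $5H/6$, which contradicts the choice of~$\Gamma_0$.
\end{proof}

\subsection{Some Shortest System is Good}

Each leg appears twice on the boundary of the disk~$D$.  We call these copies,
as well as the points of~$X$, the \emphdef{sides} of~$D$; there are $O(d)$ of
them.  A system has no contractible cycle, so it appears in~$D$ as a set of
disjoint \emph{chords} joining sides.

\begin{definition}
  A system is \emphdef{good} if it crosses each leg fewer than $6\beta m$
  times, and none of its chords has both ends on the same side of~$D$.
\end{definition}

\begin{proposition}\label{P:good}
  Some shortest member of~$\PP$ is good.
\end{proposition}
\begin{proof}
  The system~$\Gamma_0$ satisfies the first condition by
  Lemma~\ref{L:crossing}.  Suppose that a chord has both ends on the same copy
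  of a leg~$e$, and consider the box of a subpath of~$e$ containing all
  crossings.  An innermost such chord bounds a disk with an inner gap,
  contradicting Lemma~\ref{L:bands}.
\end{proof}

\section{Enumerating Topologies}\label{S:enum}

The \emphdef{topology} of a good system records, for each pair of sides
of~$D$, the number of chords that join them.  The chords are disjoint, so
these numbers determine their order along every side.  Hence the topology
determines the overlay of the system with~$K$, and the system itself up to
isotopy.  A topology is \emphdef{valid} if it is that of a good member
of~$\PP$.  We count topologies by weighted triangulations, as
in~\cite{ccelw,multicut}.

\begin{proposition}\label{P:enum}
  There are $d^{O(d^2)}$ valid topologies, and they can be listed in
  $d^{O(d^2)}$ time.
\end{proposition}
\begin{proof}
  Form a polygon with one vertex per side of~$D$, in cyclic order.  The pairs
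  of sides joined by chords are edges or non-crossing diagonals of this
  polygon, so they belong to a triangulation.  There are $2^{O(d)}$
  triangulations.  Each has $O(d)$ edges, and each edge receives one of
  $6\beta m=d^{O(d)}$ multiplicities.

  For each choice, we check that the two copies of every leg receive the same
  number of chords, fewer than $6\beta m$, and that each point of~$X$ receives
  exactly one.  We then build the overlay with~$K$, which has size
  $d^{O(d)}$.  In time polynomial in this size, we check that the curves form
  a system (by cutting along one or two cycles and looking for a disk or an
  annulus) and that this system belongs to~$\PP$.
\end{proof}

\section{Dealing With Each Valid Topology}\label{S:final}

As in~\cite{multicut}, we allow the curves to cross while we optimize them.
Proposition~\ref{P:uncross} then removes the crossings.

\begin{proposition}\label{P:each}
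  Given a valid topology, we can compute in $d^{O(d)}\,n\log n$ time a member
  of~$\PP$ that is no longer than any system with that topology.
\end{proposition}
\begin{proof}
  Let $\Gamma$ be any system with the given topology.  It has $x=d^{O(d)}$
  chords.  For each curve~$\gamma$ of~$\Gamma$, the topology tells us which
  legs it crosses, in which order and in which direction.  We glue copies
  of~$D$, one per chord of~$\gamma$, along the corresponding sides; this is a
  standard construction~\cite{kutz,ce}.  The result is a disk if $\gamma$ is an
  arc and an annulus if $\gamma$ is a cycle.  It has size $O(xdn)$, it projects
  to~$S$ preserving lengths, and $\gamma$ lifts to it.

  In the disk, we compute a shortest path between the endpoints of the lift.
  In the annulus, we compute a shortest simple cycle separating the two
  boundary components; this is a planar minimum cut problem~\cite{fred}.  Each
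  computation takes $d^{O(d)}\,n\log n$ time.  We break ties in favor of fewer
  crossings with the glued sides.  The result then crosses each glued side
  exactly once, since a bigon with such a side could be shortcut
  by~\eqref{E:leg}.  The projections form a drawing of~$\Gamma$, of length at
  most~$|\Gamma|$, that consists of $x$ paths in~$D$.

  Next, we redraw these paths one at a time, each as a simple shortest path
  in~$D$ with the same endpoints.  We break ties in favor of fewer crossings
  with the paths already redrawn.  By induction, any two redrawn paths cross
  at most once.  Indeed, if the new path~$\pi$ crossed an earlier path~$\pi'$
  twice, we could reroute it along~$\pi'$ between these crossings without
  making it longer.  Any other earlier path crosses this part of~$\pi'$ at most
  once, and if it does, then by parity it also crosses the discarded part
  of~$\pi$.  So the number of crossings would decrease.

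  The drawing now has at most $x^2$ crossings.  Proposition~\ref{P:uncross}
  turns it, within the claimed time, into a system that is no longer and is
  isotopic to~$\Gamma$.  This system belongs to~$\PP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
  We compute~$K$ (Proposition~\ref{P:arcs}), list the valid topologies
  (Proposition~\ref{P:enum}), apply Proposition~\ref{P:each} to each of them,
  and keep the shortest result.  By Proposition~\ref{P:good}, one of these
  topologies is that of a shortest member of~$\PP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  If $b\ge1$, the pants decompositions form an invariant family with
  $k=3g-3+b$ and $X=\emptyset$.  It is testable: We cut along the cycles, and
  compute the Euler characteristic and the number of boundary components of
  each part.

  If $b=0$, we remove a small disk from a face of~$G$, and connect the new
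  boundary to~$G$ by an edge of weight zero.  Curves can be moved within that
  face at no cost.  For pants decompositions, we take the family of systems
  that become pants decompositions when the disk is put back.

  For canonical systems of loops, we center the disk at the basepoint and
  place points $x_1,\dots,x_{4g}$ in this order on its boundary.  We take the
  family of systems of $2g$ arcs that cut the surface into a disk and, for
  every~$i$, join $x_{4i-3}$ to~$x_{4i-1}$ and $x_{4i-2}$ to~$x_{4i}$.  Extending
  the arcs radially to the basepoint gives a canonical system of the same
  length.  Every canonical system arises in this way, up to an isotopy
  supported in the face.

  Both families are invariant and testable, so Theorem~\ref{T:general}
  applies.
\end{proof}

\section{NP-Hardness}\label{S:hard}

We now prove Theorem~\ref{T:hard}.  We describe the surface through the dual
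graph~$G^*$.  Every cycle is homotopic to a closed walk of~$G^*$ with the same
length, and conversely.  We first allow small integer weights, including zero.
The idea is to build a surface on which the cycles of length less than~$54$
encode an exact cover problem, while all the other cycles that we need have
length~$54$.

\subsection{Construction}

We reduce from \textsc{Exact Cover by 3-Sets}, which is NP-complete even when
every element lies in exactly three sets~\cite{gonzalez}.  We first subdivide
the instance.  For each set~$F$ and each $u\in F$, we create two elements
$u_F,u'_F$ and two sets $\{u_F,u'_F\}$ and $\{u'_F,u\}$.  We then replace~$F$
with $\{u_F\mid u\in F\}$.  Let $(U,\FF)$ be the new instance.  An exact cover
of it uses $\{u'_F,u\}$ if and only if it uses the triple that replaces~$F$.
So the two instances are equivalent.  Each element now lies in two or three
sets.  In the graph on~$U$ that joins two elements when they share a set, the
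only cycles with at most four edges are the triangles given by the triples
of~$\FF$, and these are disjoint.

For each $F\in\FF$, take an oriented sphere~$P_F$ with $|F|$ holes.  Each
boundary component is a loop of weight~$54$, based at one element of~$F$.  We
draw the following edges inside~$P_F$.
\begin{itemize}
\item If $F=\{u,v\}$, we draw an edge~$uv$ of weight~$11$.
\item If $F=\{u,v,w\}$, we draw edges $uv$, $vw$, and~$wu$ of weight~$12$ that
  bound a triangular face.  The rest of~$P_F$ is a hexagon, bounded alternately
  by these edges and by the three loops.  In this hexagon we draw a
  \emph{diagonal} of weight~$42$ from $v$ to~$w$, which forms a quadrilateral
  with $wu$, the loop at~$u$, and~$uv$.  The union of this quadrilateral and the
  triangle is an annulus~$A_F$.  It is bounded by the loop at~$u$ on one side,
  and by the diagonal and the edge~$vw$ on the other.
\end{itemize}
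For each element~$u$, lying in $\delta\in\{2,3\}$ sets, we glue the sides of a
$\delta$-gon to the $\delta$ loops at~$u$, respecting orientations.  This
identifies all copies of~$u$.  A neighborhood of the glued $\delta$-gon is a
sphere with $\delta$ holes.  We obtain a closed orientable surface~$\Sigma$,
possibly disconnected.  It is assembled from annuli and pairs of pants, so none
of its components is a sphere.

Next, we remove a small open disk around each $u\in U$.  We turn its boundary
into a cycle of edges of weight zero, to which the edges formerly incident
to~$u$ are attached.  Call the result~$\Sigma'$.  We glue a sphere~$C$ with
$|U|$ holes to~$\Sigma'$ along their boundaries, obtaining a closed, connected,
orientable surface~$S$.  In the interior of~$C$, we draw a bouquet of $|U|-1$
loops of weight zero, each surrounding one hole, onto which $C$ retracts.
Finally, we add edges of weight~$54$ until the embedding is cellular.  This
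defines~$G^*$, in polynomial time.

Let $\kappa=3g-3$ be the number of cycles in a pants decomposition of~$S$, and
let
\[L=54\,\kappa-54\,(2|U|-3)-16\,|U|.\]

\subsection{Correctness}

\begin{lemma}\label{L:yes}
  If $(U,\FF)$ has an exact cover, then $S$ has a pants decomposition of length
  at most~$L$.
\end{lemma}
\begin{proof}
  By Proposition~\ref{P:uncross}, it suffices to describe a pants decomposition
  whose cycles are homotopic to closed walks of total length at most~$L$.

  We work in~$\Sigma$.  The surfaces~$P_F$, for $F$ in the cover, are pairwise
  disjoint.  For such an~$F$, let $R_F$ be a thin neighborhood of~$P_F$.  For
  every other~$F$, let $R_F$ be $P_F$ minus a collar of its boundary, wide
  enough to make all the~$R_F$ disjoint.  We take all boundary cycles of
  the~$R_F$.  Each is homotopic in~$\Sigma'$ to a walk made of one loop and of
  edges of weight zero, which has length~$54$.  These cycles cut~$\Sigma$ into
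  annuli and pairs of pants.  Each element of~$U$ lies in the part~$R_F$ of the
  set that covers it.

  For a pair~$F$ in the cover, we add a cycle around its edge, of length
  $22=54-32$.  For a triple~$F$ in the cover, we add three cycles.  The first
  surrounds one edge of the triangle and has length $24=54-30$.  The second
  surrounds the triangle and has length $36=54-18$.  The third runs just
  outside~$A_F$, along the diagonal and the edge~$vw$, and has length~$54$.  It
  separates the triangle and one boundary component of~$R_F$ from the other two.
  In both cases, $R_F\cap\Sigma'$ is now cut into pairs of pants.

  We also add the $|U|$ boundary cycles of~$C$ and the $|U|-3$ cycles of a pants
  decomposition of~$C$, all of length zero.  Every part of~$S$ is now a pair of
  pants, or an annulus bounded by cycles of length~$54$.  Keeping one cycle in
  each homotopy class gives a pants decomposition.  Compared with $54$ per
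  cycle, we save $54\,(2|U|-3)$ in~$C$, and $16|F|$ for each set~$F$ of the
  cover.  The total is~$L$.
\end{proof}

\begin{lemma}\label{L:no}
  If $S$ has a pants decomposition of length at most~$L$, then $(U,\FF)$ has an
  exact cover.
\end{lemma}
\begin{proof}
  Call a cycle~$\gamma$ of the decomposition \emph{short} if $|\gamma|<54$, and
  call $54-|\gamma|$ its \emph{saving}.  At most $2|U|-3$ cycles of the
  decomposition are homotopic into~$C$, by~(F3).  Hence the other short cycles,
  which we call \emph{useful}, save at least $16|U|$ in total.

  Let $\gamma$ be useful, and consider the corresponding closed walk.  It uses no
  edge of weight~$54$, so it lies in~$\Sigma'$.  It uses no diagonal either,
  because the ends of a diagonal are at distance~$12$.  Since $5\cdot11>54$, it
  traverses edges of positive weight at most four times.  Viewed in~$\Sigma$, it
  is therefore supported on a path with at most two edges, or on one of the
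  triangles.  In both cases, it lies in a disk of~$\Sigma$ that contains only the
  elements visited by the walk.

  By~(F3), $\gamma$ is isotopic to a cycle of~$\Sigma'$ that bounds a disk
  in~$\Sigma$, and the set $U_\gamma$ of elements inside this disk consists of
  visited elements.  Since $\gamma$ is not homotopic into~$C$, this set has two or
  three elements.  The saving of~$\gamma$ is thus at most
  \begin{itemize}
  \item $32$ if $U_\gamma$ is a pair of~$\FF$, and $30$ if it is another pair;
  \item $18$ if $U_\gamma$ is a triple of~$\FF$, and $10$ if it is another triple.
  \end{itemize}

  Again by~(F3), we can move all useful cycles into~$\Sigma'$ at once, so that
  they are disjoint and each~$\gamma$ bounds a disk of~$\Sigma$ containing
  exactly~$U_\gamma$.  No component of~$\Sigma$ is a sphere, so these disks are
  nested or disjoint.  Nested disks contain different sets of elements, since
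  their boundaries are not homotopic.  Hence the inclusionwise maximal
  sets~$U_\gamma$ are pairwise disjoint, and a maximal triple contains at most
  one other set~$U_{\gamma'}$, which is a pair.

  Consider a maximal set~$A$ and the total saving of the useful cycles with
  $U_\gamma\subseteq A$.  If $A$ is a pair, this saving is at most~$32$ when
  $A\in\FF$, and at most~$30$ otherwise.  If $A$ is a triple of~$\FF$, it contains
  no pair of~$\FF$, so the saving is at most $18+30=48$.  For any other triple, it
  is at most $10+32=42$.  In all cases the saving is at most $16|A|$, with
  equality only if $A\in\FF$.  As the total is at least $16|U|$, the maximal sets
  form an exact cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hard}]
  Lemmas \ref{L:yes} and~\ref{L:no} prove NP-hardness for integer weights; it
  remains to obtain unit weights.  In the proof of Lemma~\ref{L:yes}, decompose~$C$
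  by cycles that follow consecutive loops of the bouquet.  The closed walks in
  that proof then traverse edges of weight zero fewer than $M$ times in total, for
  some $M=O(|U|^2)$.  Multiply all weights by~$M$, and replace the zero weights
  by one.  If there is an exact cover, the optimum is now less than $M(L+1)$.
  Otherwise, the optimum was at least $L+1$ and is now at least $M(L+1)$.  Finally,
  subdivide each edge of~$G^*$ of weight~$w$ into $w$ edges of weight one.
\end{proof}

\end{document}
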